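\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of de Shalit's periodicity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $f$ is a discretely supported function on a finite dimensional real vector space, and that $f(Px)-f(x)$ and $f(Qx)-f(x)$ are periodic under a lattice. De Shalit proved that for coprime integers $P,Q\ge2$ this makes $f$ periodic, apart from its value at $0$. We give a proof of a few lines, based on the fact that the support of $f$ lies in a finitely generated group. A variant of the argument needs only that $P$ and $Q$ be multiplicatively independent, which answers a question of de Shalit. Under this weaker hypothesis we also prove his application to elliptic functions and the non-abelian form of his criterion.
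\end{abstract}

\maketitle

\section*{Introduction}

Fix a lattice $\Lambda$ in a real vector space $V$ of finite positive dimension. A function $f:V\to\mathbb{R}$ is \emph{discretely supported} if every bounded set contains only finitely many points where $f\ne0$. For an integer $P\ge2$ put
\[
f_P(x)=f(Px)-f(x).
\]
The periodicity of a single $f_P$ does not force that of $f$. Nor can any condition on the $f_P$ control $f(0)$, which cancels from the definition. The following theorem of de Shalit \cite[Theorem 1]{dS1} says that two coprime dilations control all the other values.

\begin{thm}\label{thm:coprime}
Let $P,Q\ge2$ be coprime integers and let $f:V\to\mathbb{R}$ be discretely supported. If $f_P$ and $f_Q$ are $\Lambda$-periodic, then $f(0)$ can be redefined so that $f$ is $\Lambda$-periodic.
\end{thm}

The proof in \cite{dS1} treats $\mathbb{Q}\Lambda$ and its complement by different methods. On $\mathbb{Q}\Lambda$ it chooses coordinates adapted to a pair of points and studies equivalence relations defined by their valuations. On the complement it first shows that the support of $f$ is finite modulo $\Lambda$, and then analyzes the chains $z,Pz,P^2z,\dots$ in the support of $f_P$. The generalizations in \cite[\S2]{dS2} and \cite[\S4]{dS3} follow the same plan, and we know of no other proof.

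In the first section we give an argument which needs none of these steps and treats all points alike. The function $f$ vanishes outside a finitely generated subgroup of $V$. Repeated division by $P$ takes any $x\ne0$ out of that subgroup, and it follows at once that $f$ is constant on some coset $x+P^n\Lambda$. B\'ezout's identity then finishes the proof. Telescoping along $x,x/P,x/P^2,\dots$ and the final appeal to B\'ezout both occur in \cite{dS1}. What we add is the finitely generated subgroup, which gives an exponent $n$ for each point separately. No uniform bound on $n$ is needed.

Recall that $P$ and $Q$ are \emph{multiplicatively independent} if $P^iQ^j\ne1$ for all $(i,j)\in\mathbb{Z}^2\setminus\{(0,0)\}$. Whether this could replace coprimality was left open in \cite{dS1}, and the issue is raised again in the introductions of \cite{dS2,dS3}. Our argument adapts to this case.

\begin{thm}\label{thm:independent}
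Theorem \ref{thm:coprime} holds for all multiplicatively independent integers $P,Q\ge2$.
\end{thm}

\bigskip

The second section concerns $V=\mathbb{C}$. We prove the following criterion, which for coprime $P$ and $Q$ is \cite[Theorem 2]{dS1}.

\begin{thm}\label{thm:elliptic}
Let $P,Q\ge2$ be multiplicatively independent integers and put $D=\gcd(P-1,Q-1)$. Let $h\ne0$ be meromorphic on $\mathbb{C}$. If $h(Pz)/h(z)$ and $h(Qz)/h(z)$ are $\Lambda$-elliptic, then $z^mh(z)$ is $D\Lambda$-elliptic for some $m\in\mathbb{Z}$.
\end{thm}

From it we deduce the cohomological theorem of \cite{dS1}, again without coprimality; see Theorem \ref{thm:cohomology}. These results are the rank one case of an elliptic counterpart to the work of Sch\"afke and Singer \cite{SS} on consistent pairs of difference equations.

\bigskip

Higher rank requires a periodicity theorem for functions with values in a coset space, proved for coprime $P$ and $Q$ in \cite{dS2}. The third section shows that our method gives this theorem too. None of our proofs uses a result from the papers cited.

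\section{The periodicity criterion}

\subsection{A lemma on one dilation}

\begin{lem}\label{lem:one}
Let $f$ be discretely supported, with $f_P$ $\Lambda$-periodic.
\begin{enumerate}
\item[(i)] $f$ vanishes outside a finitely generated group $A$ with $\Lambda\subset A\subset V$.
\item[(ii)] For each $x\ne0$ there is an $n\ge0$ such that $f$ is constant on $x+P^n\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The support of $f_P$ is discrete and periodic, so it consists of finitely many cosets of $\Lambda$. Together with $\Lambda$ it therefore generates a finitely generated group $A$. If $x\notin A$, then no $x/P^i$ with $i\ge0$ lies in $A$, and so
\[
f(x)=f(x/P)=f(x/P^2)=\cdots.
\]
The points $x/P^i$ are distinct and tend to $0$, so this common value is $0$.

(ii) Being finitely generated and torsion free, $A$ is isomorphic to some $\mathbb{Z}^k$. Hence $x\notin P^nA$ for some $n$. The coset $x/P^n+\Lambda$ then misses $A$, so $f$ vanishes on it. The function
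\[
f(P^nz)-f(z)=\sum_{i=0}^{n-1}f_P(P^iz)
\]
is $\Lambda$-periodic. Thus $f(P^nz)$ is constant for $z\in x/P^n+\Lambda$, as claimed.
\end{proof}

\subsection{The proof of Theorem \ref{thm:coprime}}

Let $x,y\ne0$ with $x-y\in\Lambda$. By the lemma, applied to $P$ and to $Q$, the function $f$ is constant on a coset $x+P^n\Lambda$ and on a coset $y+Q^m\Lambda$. These cosets meet, because $P^n\Lambda+Q^m\Lambda=\Lambda$. Hence $f(x)=f(y)$. It remains to give $f(0)$ the value that $f$ takes on $\Lambda\setminus\{0\}$. \qed

\subsection{Multiplicatively independent dilations}

When $P$ and $Q$ have a common factor, the two cosets above may be disjoint. The remedy is to dilate by a fraction $P^j/Q^i$ and by its inverse. With the third section in mind, we allow values in any set.

\begin{prop}\label{prop:general}
Let $P,Q\ge2$ be multiplicatively independent integers and let $F$ be a map from $V$ to a set. Assume:
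\begin{enumerate}
\item[(a)] $F$ is constant outside a finitely generated group $A$ with $\Lambda\subset A\subset V$;
\item[(b)] for $N=P,Q$ and all $u\equiv v\pmod\Lambda$,
\[
F(u)=F(v)\iff F(Nu)=F(Nv).
\]
\end{enumerate}
Then $F(x)=F(y)$ whenever $x,y\ne0$ and $x\equiv y\pmod\Lambda$.
\end{prop}

\begin{proof}
As $\ell$ runs over the primes dividing $PQ$, the ratios of valuations $v_\ell(P)/v_\ell(Q)\in[0,\infty]$ are not all equal, by multiplicative independence. Choose positive integers $i,j$ with $i/j$ strictly between two of them. Then $P^j/Q^i$ has positive valuation at one prime and negative valuation at another, so
\[
P^j/Q^i=a/b,\qquad a,b\ge2,\quad\gcd(a,b)=1.
\]

Enlarge $A$ so that it contains $x$ and $y$. Choose $n$ with $x\notin b^nA$ and put $t=(a/b)^n$. Since $a$ is invertible modulo $b^n$, we have $a^nx\notin b^nA$, that is, $tx\notin A$. If $x'\in x+b^n\Lambda$, then $tx'\equiv tx\pmod\Lambda$. Both points lie outside $A$, so $F(tx)=F(tx')$. Now $Q^{in}t=P^{jn}$, and repeated use of (b), first for $Q$ and then for $P$, gives
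\[
F(tx)=F(tx')\implies F(P^{jn}x)=F(P^{jn}x')\implies F(x)=F(x').
\]
Thus $F$ is constant on $x+b^n\Lambda$. Exchanging $P$ and $Q$ shows that $F$ is constant on some $y+a^m\Lambda$. These cosets meet, since $a$ and $b$ are coprime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independent}]
Take $F=f$. Condition (a) is Lemma \ref{lem:one}(i). Condition (b) holds because the periodicity of $f_N$ gives $f(Nu)-f(Nv)=f(u)-f(v)$ for $u\equiv v\pmod\Lambda$. Redefine $f(0)$ as before.
\end{proof}

The hypothesis cannot be weakened further, as an example from the introduction of \cite{dS1} shows. Dependent $P$ and $Q$ are powers of one integer $R\ge2$. Take $V=\mathbb{R}$ and $\Lambda=\mathbb{Z}$, let $g$ be the indicator function of $\frac1{R+1}+\mathbb{Z}$, and put $f(x)=\sum_{i\ge1}g(x/R^i)$. Then $f$ is supported in $\frac1{R+1}\mathbb{Z}$ and $f_R=g$, so $f_P$ and $f_Q$ are periodic. But $f(R^{2k}/(R+1))\ge k$, while a discretely supported periodic function is bounded.

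\section{The application to elliptic functions}

Let $V=\mathbb{C}$ and let $P,Q\ge2$ be multiplicatively independent integers. Write $K$ for the field of meromorphic functions on $\mathbb{C}$ that are periodic under some sublattice of $\Lambda$. The automorphisms $\sigma g(z)=g(Pz)$ and $\tau g(z)=g(Qz)$ of $K$ form a basis of a group $\Gamma\simeq\mathbb{Z}^2$. For coprime $P$ and $Q$ the next result is \cite[Theorem 7]{dS1}.

\begin{thm}\label{thm:cohomology}
The inclusion $\mathbb{C}^\times\subset K^\times$ induces an isomorphism
\[
H^1(\Gamma,\mathbb{C}^\times)\simeq H^1(\Gamma,K^\times).
\]
\end{thm}

We prove Theorem \ref{thm:elliptic} first. As in \cite{dS1}, the periodicity criterion is applied to a divisor. The classical device of differentiating a logarithm twice then takes the place of the Abel--Jacobi theorem.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Apply Theorem \ref{thm:independent} to $z\mapsto\ord_z h$. It gives an integer $m$ for which $g=z^mh$ has a $\Lambda$-periodic divisor. The quotients $g(Pz)/g(z)$ and $g(Qz)/g(z)$ are still $\Lambda$-elliptic. Put $u=g'/g$. Logarithmic differentiation shows that
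\begin{equation}\label{eq:log}
Pu(Pz)-u(z)\quad\text{is $\Lambda$-elliptic.}
\end{equation}
Let $\wp$ be the Weierstrass function of $\Lambda$, and let $w$ run over representatives modulo $\Lambda$ of the zeros and poles of $g$. Then
\[
H(z)=u'(z)+\sum_w(\ord_w g)\,\wp(z-w)
\]
is entire. By the derivative of \eqref{eq:log}, the entire function $P^2H(Pz)-H(z)$ is elliptic, hence constant. Comparing Taylor coefficients shows that $H$ is constant.

So $u'$ is $\Lambda$-elliptic, and $u(z+\lambda)=u(z)+\eta(\lambda)$ for a homomorphism $\eta:\Lambda\to\mathbb{C}$. Now \eqref{eq:log} gives $(P^2-1)\eta=0$, so $u$ is $\Lambda$-elliptic. Therefore $g(z+\lambda)=\chi(\lambda)g(z)$ for a homomorphism $\chi:\Lambda\to\mathbb{C}^\times$. The periodicity of the two quotients gives $\chi^{P-1}=\chi^{Q-1}=1$. Hence $\chi^D=1$, and $g$ is $D\Lambda$-elliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
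If $g\in K^\times$ and $\sigma g/g$ is constant, then the Laurent series of $g$ at $0$ is a monomial. Being periodic, $g$ is constant, and its coboundary is trivial. This proves injectivity.

For surjectivity, let $a,b\in K^\times$ be the values of a cocycle at $\sigma,\tau$. They have a common period lattice and satisfy
\begin{equation}\label{eq:cocycle}
a(Qz)/a(z)=b(Pz)/b(z).
\end{equation}
Letting $z\to0$ gives $Q^{\ord_0a}=P^{\ord_0b}$, so both orders are zero. After dividing by a cocycle with values in $\mathbb{C}^\times$, we may assume $a(0)=b(0)=1$. Put
\[
h(z)=\prod_{n\ge1}a(z/P^n).
\]
On a bounded set the factors with large $n$ are uniformly $1+O(P^{-n})$, so $h$ is a non-zero meromorphic function on $\mathbb{C}$. We have $h(Pz)/h(z)=a(z)$ and, by \eqref{eq:cocycle},
\[
\frac{h(Qz)}{h(z)}=\prod_{n\ge1}\frac{b(z/P^{n-1})}{b(z/P^n)}=b(z).
\]
By Theorem \ref{thm:elliptic}, some $g=z^mh$ belongs to $K^\times$. Then $a=P^{-m}\sigma g/g$ and $b=Q^{-m}\tau g/g$, so the cocycle is cohomologous to one with values in $\mathbb{C}^\times$.
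\end{proof}

\section{The criterion in higher rank}

Return to a general $V$, and let $X$ be a set with a base point $o$. Call $s:V\to X$ discretely supported if every bounded set contains only finitely many points where $s\ne o$.

\begin{thm}\label{thm:nonabelian}
Let $P,Q\ge2$ be multiplicatively independent integers and let $s:V\to X$ be discretely supported. Suppose that for $N=P,Q$
\[
s(Nx)=\alpha_N(x)\bigl(s(x)\bigr)\qquad(x\in V),
\]
where $\alpha_N(x)$ is a permutation of $X$ which depends only on $x\bmod\Lambda$ and fixes $o$ for all but finitely many classes. Then $s(0)$ can be redefined so that $s$ is $\Lambda$-periodic.
\end{thm}

\begin{proof}
Let $A$ be generated by $\Lambda$ and the finitely many classes on which $\alpha_P$ moves $o$. If $x\notin A$, then $\alpha_P(x/P^i)$ fixes $o$ for every $i\ge1$. Since $s(x/P^n)=o$ for large $n$, we get $s(x)=o$. This is condition (a) of Proposition \ref{prop:general}. Condition (b) holds because, for $u\equiv v\pmod\Lambda$, the maps $\alpha_N(u)$ and $\alpha_N(v)$ are the same permutation.
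\end{proof}

Here is the example that matters for difference equations. Let $V=\mathbb{C}$ and $X=GL_d(\mathcal{M}_0)/GL_d(\mathcal{O}_0)$, where $\mathcal{M}_0$ and $\mathcal{O}_0$ are the rings of meromorphic and holomorphic germs at $t=0$. The base point is the trivial coset. Let $C$ be an invertible matrix over the field of meromorphic functions on $\mathbb{C}$, and assume that $E_N(z)=C(Nz)C(z)^{-1}$ has $\Lambda$-elliptic entries for $N=P,Q$. Theorem \ref{thm:nonabelian} applies to
\[
s(x)=[C(x+t)],\qquad\alpha_N(x):[G(t)]\mapsto[E_N(x+t/N)\,G(t/N)],
\]
since $\alpha_N(x)$ fixes $o$ unless $x$ is a pole of $E_N$ or of $E_N^{-1}$. It shows that, for $\lambda\in\Lambda$, the matrix $C(z)^{-1}C(z+\lambda)$ is holomorphic and invertible away from $0$ and $-\lambda$.

The Periodicity Theorem of \cite[\S2]{dS2} is stated for sections of an equivariant sheaf of cosets. It reduces to Theorem \ref{thm:nonabelian} in the same way, once all stalks are identified with the stalk at $0$ by translation. It therefore holds for multiplicatively independent $P$ and $Q$. According to \cite[\S1.2]{dS3}, coprimality enters the classification of elliptic $(P,Q)$-difference modules in \cite{dS2} through a single lemma. This suggests that the classification extends as well, but we have not re-examined the rest of its proof.

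\end{document}
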